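\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ww}{\mathbf w}
\newcommand{\vv}{\mathbf v}
\DeclareMathOperator{\Ap}{Ap}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Proj}{Proj}

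\title{Weighted Syzygies of Pointed Curves via an Ap\'ery Basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be the section ring of $\OO_C(dP)$, where $P$ is a point of a smooth
projective curve $C$. Banks, Cobb and Sayrafi bounded the generators of $R$ and
every column of its Betti table, gave conditions under which the column bounds
are attained, found the regularity, and deduced a weighted $N_p$ property. We
give a short proof of these theorems in full, with no degeneration, higher sheaf
cohomology or duality. A count of pole orders produces an explicit basis of $R$.
One inequality between polynomials then gives both column bounds, and its case
of equality gives their sharpness.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$, a smooth projective curve $C$ over $k$ of
genus $g\geq1$, a point $P\in C$ and an integer $d\geq1$. We study the section ring
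\[
  R=\bigoplus_{m\geq0}H^0(C,\OO_C(mdP)).
\]
For $d\geq 2g+1+p$, Green's theorem \cite{Gre} shows that $R$ is generated in
degree one and has linear syzygies for $p$ steps. For small $d$, generators of
higher degree are usually needed. Let $\ww=(w_0,\dots,w_r)$ list the degrees of
a minimal set of homogeneous generators, and let $S\twoheadrightarrow R$ be the
corresponding presentation, so that $C\subset\PP(\ww)=\Proj S$. One would like
to know how large the weights can be, and where the Betti numbers
$\beta_{i,j}=\dim_k\Tor_i^S(R,k)_j$ can be nonzero.

Brown and Erman introduced weighted $N_p$ conditions \cite{BE25} and proved
general bounds on Betti numbers over weighted polynomial rings \cite{BE24}. For
the ring $R$, Banks, Cobb and Sayrafi \cite{BCS} answered both questions in terms
of the \emph{Weierstrass semigroup} $H\subset\N$, which consists of the pole
orders at $P$ of the nonzero regular functions on $C\setminus\{P\}$. Write $F$ for
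the largest integer outside $H$, and put
\[
  q=\min\{m\geq1\mid md\in H\},\qquad e=qd,\qquad D=q+\lceil F/d\rceil .
\]
The point $P$ is \emph{ordinary} if $H=\{0,g+1,g+2,\dots\}$. Our purpose is to give
a simpler proof of Theorems A, B and C of \cite{BCS}, which we state under the
same letters. The first concerns the weights.

\begin{theoremalpha}[\cite{BCS}]\label{thm:A}
We have $\dim\PP(\ww)\leq e$, and no weight exceeds $D$. If $d>F$, then
$\ww=(1^{d+1-g},2^b)$ for some $b\geq0$.
\end{theoremalpha}

The central result concerns the Betti table. By Lemma~\ref{lem:generators}, we
can delete from $\ww$ one entry $1$ and a further entry $q$. Call the remaining
entries $v_1\leq\dots\leq v_s$, and put $\vv_i=v_1+\dots+v_i$ and
$\vv^i=v_{s-i+1}+\dots+v_s$.

\begin{theoremalpha}[\cite{BCS}]\label{thm:B}
If $1\leq i\leq s$ and $\beta_{i,j}\neq0$, then
\[
  \vv_i+v_1\leq j\leq\vv^i+D.
\]
Both endpoints are attained for every such $i$ if $2v_1>D$. They are also attained
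for every such $i$ if $P$ is ordinary and $d$ divides $g$ or $g+1$.
\end{theoremalpha}

The third theorem uses the following notions from \cite{Ben} and \cite{BE25}.

\begin{defn}
Let $\m=S_+$, and let $\ww^i$ be the sum of the $i$ largest weights. The
\emph{weighted regularity} of $R$ is $\reg R=\max\{i+j\mid H^i_\m(R)_j\neq0\}$.
The \emph{weighted $N_p$ condition} holds if $H^1_\m(R)=0$ and $\beta_{i,j}=0$
whenever $1\leq i\leq p$ and $j>\ww^{i+1}$.
\end{defn}

\begin{theoremalpha}[\cite{BCS}]\label{thm:C}\leavevmode
\begin{enumerate}
\item The ring $R$ is Cohen--Macaulay, and $\reg R=\lceil F/d\rceil+1$.
\item If $d>F$ and $p=g-1-\binom{d-g}{2}$ is nonnegative, then the weighted $N_p$
condition holds.
\end{enumerate}
\end{theoremalpha}

We know of two earlier approaches. Both divide $R$ by sections $x,z$ of degrees
$1,q$, and both must show that $x,z$ is a regular sequence and find the top degree
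of $R/(x,z)$. In \cite{BCS}, the Serre--Grothendieck correspondence gives the
Cohen--Macaulay property, and hence the regular sequence, while Serre duality
gives $\reg R$. The ring is then degenerated to an affine semigroup algebra,
that algebra is decomposed, and a comparison of Hilbert series shows that the
degeneration commutes with the quotient. Wei \cite[Corollary 6.3 and
Theorem G]{Wei} uses instead the sheaf sequence of a weighted base-point-free
pencil trick. He shows that $R$ is free over $k[x,z]$ and identifies the top piece
of $R/(x,z)$ with the last nonzero group $H^1(C,\OO_C(mdP))$. His method applies to
other line bundles and yields finer results on extremal syzygies, which we do not
pursue.

Here these steps are replaced by Lemma~\ref{lem:basis}, which writes down a basis
of $R$ itself and has a three-sentence proof. The regular sequence, the Hilbert
series of $R/(x,z)$, the Cohen--Macaulay property and the regularity can all be
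read from it. The rest of Theorem~\ref{thm:B} comes from one coefficientwise
inequality, Proposition~\ref{prop:betti}. Its case of equality computes every
Betti number when $2v_1>D$. This replaces both the construction of nonbounding
cycles and the use of the Eagon--Northcott complex in \cite[Section 4]{BCS}.

The basis is a homogenized form of the classical basis of $\OO_C(C\setminus\{P\})$
that underlies the Weierstrass normal form; see \cite[proof of
Proposition 3.1]{KMP} and \cite[Section 6]{KKW}. Its analogue for the semigroup
algebra is \cite[Proposition 2.4]{BCS}, and our point is that the same count works
before degenerating. We keep from \cite{BCS} the choice of $x$ and $z$, the reason
they are minimal generators, the use of the Koszul complex of $R/(x,z)$, and the
short numerical deductions of Theorem~\ref{thm:A}, Theorem~\ref{thm:C}(b) and the
ordinary case. All of these are proved below.

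\subsection{Examples}
The basis is indexed by the set $\Ap$ of least elements of $H$ in the residue
classes modulo $e$. The element $u_n$ indexed by $n$ has degree $\lceil n/d\rceil$.

\begin{example}
Let $P$ be ordinary, $g=4$ and $d=2$. Then $e=6$, $D=5$ and
$\Ap=\{0,5,7,8,9,10\}$. The positive degrees of the $u_n$ are $3,4,4,5,5$. As
$2\cdot3>D$, these are the $v_a$, and formula \eqref{eq:exact} gives
\[
  \sum_j\beta_{1,j}t^j=t^6+2t^7+5t^8+4t^9+3t^{10},\qquad
  \sum_j\beta_{5,j}t^j=t^{24}+2t^{25}+2t^{26}.
\]
This agrees with the computed table in \cite[Figure 2]{BCS}.
\end{example}

\begin{example}
Let $H=\langle2,9\rangle$ and $d=3$. Then $e=6$, $D=5$ and
$\Ap=\{0,2,4,9,11,13\}$. We may arrange that $u_4=u_2^2$, $u_{11}=u_2u_9$,
$u_{13}=u_2^2u_9$ and $xz=u_2^3$, so $(v_1,v_2)=(1,3)$. Theorem~\ref{thm:B} confines
the minimal relations to degrees $2$ through $8$. Their actual degrees are $3$ and
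$6$ \cite[Figure 1]{BCS}, so sharpness does require a hypothesis.
\end{example}

\subsection*{Organization}
Section~\ref{sec:prelim} recalls the elementary facts we need.
Section~\ref{sec:main} constructs the basis and proves everything except
sharpness, which is the subject of Section~\ref{sec:square}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Section rings}
We record degrees with an indeterminate $x$, so that
\[
  R=\bigoplus_{m\geq0}H^0(C,\OO_C(mdP))\,x^m\subset k(C)[x].
\]
In particular $x\in R_1$. By the graded Nakayama lemma, homogeneous elements of
$R_+$ minimally generate the algebra $R$ exactly when they give a basis of
$R_+/R_+^2$. The weights therefore do not depend on the generators chosen. Neither
do the Betti numbers. Indeed, given two minimal presentations $S\to R$ and
$S'\to R$, a graded lift $S\to S'$ is surjective by Nakayama's lemma, and so is
bijective because the Hilbert series agree.

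\subsection{Pole orders}
The Weierstrass gap theorem \cite[Theorem 1.6.8]{Sti} states that $\N\setminus H$
has exactly $g$ elements. The only other fact about $C$ that we use is the
following, for $N\geq0$.
\begin{equation}\label{eq:poles}
  \parbox{0.85\textwidth}{Regular functions on $C\setminus\{P\}$, one of each pole
  order in $H\cap[0,N]$, form a basis of $H^0(C,\OO_C(NP))$.}
\end{equation}
They are independent because their pole orders differ. They span because the pole
order of any section can be lowered by subtracting a multiple of one of them,
until only a constant is left.

The \emph{Ap\'ery set} $\Ap$ consists of the least element of $H$ in each of the
$e$ residue classes modulo $e$. Since $H+e\subset H$, we have
\begin{equation}\label{eq:apery}
  H=\bigsqcup_{n\in\Ap}(n+e\N).
\end{equation}
Thus $n\in\Ap$ if and only if $n\in H$ and $n-e\notin H$. The largest such $n$ is
$F+e$.

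\section{Regularity, generators, and syzygies from a basis}\label{sec:main}

\subsection{The Ap\'ery basis}
For each $n\in\Ap\cup\{e\}$, choose a regular function $f_n$ on $C\setminus\{P\}$
of pole order $n$, with $f_0=1$. Define elements of $R$ by
\[
  z=f_e\,x^q,\qquad u_n=f_n\,x^{\lceil n/d\rceil}\quad(n\in\Ap).
\]

\begin{lemma}\label{lem:basis}
The products $x^cz^\ell u_n$ with $c,\ell\geq0$ and $n\in\Ap$ form a $k$-basis of
$R$. In other words, $k[x,z]$ is a polynomial ring and $R$ is a free
$k[x,z]$-module on the $u_n$.
\end{lemma}

\begin{proof}
The products of degree $m$ are the elements $f_e^\ell f_n\,x^m$ with
$\ell q+\lceil n/d\rceil\leq m$, that is, with $\ell e+n\leq md$. By
\eqref{eq:apery}, the pole orders $\ell e+n$ of these functions $f_e^\ell f_n$ run
through $H\cap[0,md]$ without repetition. Now apply \eqref{eq:poles}.
\end{proof}

It follows that $x,z$ is a regular sequence on $R$ and that the $u_n$ give a basis
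of $A=R/(x,z)$. The Hilbert series of the ideal $\fa=A_+$ is therefore
\begin{equation}\label{eq:h}
  h(t)=\sum_{0\neq n\in\Ap}t^{\lceil n/d\rceil},\qquad\text{with}\quad h(1)=e-1
  \quad\text{and}\quad\deg h=\Bigl\lceil\frac{F+e}{d}\Bigr\rceil=D.
\end{equation}

\subsection{Regularity}

\begin{proof}[Proof of Theorem~\ref{thm:C}(a)]
Being finite and free over $k[x,z]$, the ring $R$ is Cohen--Macaulay. The ideals
$\m R$ and $(x,z)R$ have the same radical, so
\[
  H^i_\m(R)=\bigoplus_{n\in\Ap}H^i_{(x,z)}(k[x,z])\,u_n .
\]
The module $H^i_{(x,z)}(k[x,z])$ vanishes for $i\neq2$, and for $i=2$ it is
$x^{-1}z^{-1}k[x^{-1},z^{-1}]$, whose top degree is $-1-q$. Hence
$\reg R=2+(D-1-q)=\lceil F/d\rceil+1$.
\end{proof}

\subsection{Minimal generators}

\begin{lemma}\label{lem:generators}
The algebra $R$ has minimal homogeneous generators $x,z,y_1,\dots,y_s$ such that
$y_1,\dots,y_s$ give a basis of $\fa/\fa^2$.
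\end{lemma}

\begin{proof}
A section $fx^m\in R_m$ vanishes at $P$ when $f$ has pole order less than $md$.
This holds for $x$, and by the definition of $q$ it holds for all of $R_m$ when
$0<m<q$. So it holds for every element of degree $q$ in $kx+R_+^2$. It fails for
$z$, and thus $z\notin kx+R_+^2$. Also $x\notin R_+^2$, as $x$ has degree one. We
may therefore extend $x,z$ by homogeneous elements $y_a$ to a basis of $R_+/R_+^2$.
The $y_a$ then give a basis of $R_+/(kx+kz+R_+^2)=\fa/\fa^2$.
\end{proof}

From now on $S$ is the polynomial ring on these generators, and $\deg y_a=v_a$.
Since the $y_a$ minimally generate $\fa\neq0$, the lowest exponent in $h$ is $v_1$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \eqref{eq:h} and Lemma~\ref{lem:generators}, we have $s\leq e-1$ and
$v_s\leq D$. So $\dim\PP(\ww)=s+1\leq e$, and the other two weights $1,q$ are also
at most $D$. If $d>F$, then $q=1$ and $D=2$, and the number of weights equal to $1$
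is $\dim R_1=|H\cap[0,d]|=d+1-g$.
\end{proof}

\subsection{Betti numbers}
For $I\subset\{1,\dots,s\}$ put $v_I=\sum_{a\in I}v_a$, and let
$E_i(t)=\sum_{|I|=i}t^{v_I}$. The next proof rests on the familiar fact that Koszul
cycles on minimal generators have coefficients in the maximal ideal.

\begin{proposition}\label{prop:betti}
For $1\leq i\leq s$ we have, coefficient by coefficient,
\[
  \sum_j\beta_{i,j}t^j\ \leq\ h(t)E_i(t)-E_{i+1}(t).
\]
Equality holds if $\fa^2=0$.
\end{proposition}

\begin{proof}
The sequence $x,z$ is regular on $S$ and on $R$. So the minimal $S$-free resolution
of $R$ stays exact modulo $(x,z)$ \cite[Proposition 1.1.5]{BH}, and it becomes the
minimal resolution of $A$ over $k[y_1,\dots,y_s]$. Thus
$\beta_{i,j}=\dim(Z_i/B_i)_j$, where $Z_i$ and $B_i$ are the cycles and boundaries
of the Koszul complex $A\otimes_k\Lambda^\bullet$. Here $\Lambda^i$ has a basis of
elements $\epsilon_I$ of degree $v_I$, with $|I|=i$, and
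$\partial\epsilon_I=\sum_{a\in I}\pm y_a\epsilon_{I\setminus a}$.

For any $i\geq1$, consider the map induced by $\partial$,
\[
  A\otimes\Lambda^i=\Lambda^i\oplus(\fa\otimes\Lambda^i)
  \longrightarrow(\fa/\fa^2)\otimes\Lambda^{i-1}.
\]
It is zero on the second summand. It is injective on the first, because the images
of the $\epsilon_I$ involve nonempty, pairwise disjoint sets of the basis vectors
$y_a\epsilon_J$. Applying this for $i$ and for $i+1$ gives
\[
  \Lambda^{i+1}\cong\partial\Lambda^{i+1}\subset B_i\subset Z_i
  \subset\fa\otimes\Lambda^i .
\]
The two ends have Hilbert series $E_{i+1}$ and $hE_i$, which proves the
inequality. If $\fa^2=0$, then $\partial$ kills $\fa\otimes\Lambda^\bullet$, so the
first and last inclusions are equalities.
\end{proof}

\begin{proof}[Proof of the bounds in Theorem~\ref{thm:B}]
The exponents in $h$ lie in $[v_1,D]$, and those in $E_i$ lie in $[\vv_i,\vv^i]$.
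If $\beta_{i,j}\neq0$, then $t^j$ occurs in $hE_i$ by
Proposition~\ref{prop:betti}, so $\vv_i+v_1\leq j\leq\vv^i+D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(b)]
Here $q=1$, $e=d$ and $D=2$. We have $\dim A_1=\dim R_1-2=d-g-1$, and so
$\dim A_2=g$ by \eqref{eq:h}. Products of two elements of $A_1$ span a space of
dimension at most $\binom{d-g}{2}$. Hence at least $g-\binom{d-g}{2}=p+1$ of the
$v_a$ equal $2$, the largest possible weight. For $1\leq i\leq p$, the upper bound
in Theorem~\ref{thm:B} is then $\vv^i+D=2i+2=\ww^{i+1}$. We saw in part (a) that
$H^1_\m(R)=0$.
\end{proof}

\section{The square-zero case}\label{sec:square}

Suppose that $\fa^2=0$. Then the $y_a$ are a basis of $\fa$, so $h=E_1$ and
$D=v_s$. Expand $E_1E_i=\sum_{a,I}t^{v_a+v_I}$. The terms with $a\notin I$ add up
to $(i+1)E_{i+1}$, so Proposition~\ref{prop:betti} becomes
\begin{equation}\label{eq:exact}
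  \sum_j\beta_{i,j}t^j=iE_{i+1}(t)+\sum_{|I|=i}\ \sum_{a\in I}t^{v_a+v_I}
  \qquad(1\leq i\leq s).
\end{equation}

\begin{proof}[Proof of sharpness in Theorem~\ref{thm:B}]
If $2v_1>D$, then $\fa^2=0$, because $\fa$ lives in degrees $v_1$ through $D$. In
\eqref{eq:exact}, the term with $a=1$ and $I=\{1,\dots,i\}$ has exponent
$\vv_i+v_1$. The term with $a=s$ and $I=\{s-i+1,\dots,s\}$ has exponent $\vv^i+D$.
So both endpoints are attained.

Now let $P$ be ordinary, so that $F=g$ and $q=\lceil(g+1)/d\rceil$. By
\eqref{eq:h}, $v_1=\lceil n/d\rceil$ for some nonzero $n\in\Ap$. This $n$ is at
least $g+1$ and is different from $e$. If $d\mid g$, then $v_1\geq q$ and
$D=2q-1$. If $d\mid g+1$, then $e=g+1<n$, so $v_1>q$, while $D\leq2q$. In both
cases $2v_1>D$, and the first paragraph applies.
\end{proof}

The same formula also gives the pure resolutions of \cite[Corollary 4.4]{BCS}.

\begin{corollary}
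If $\fa^2=0$ and all $v_a$ equal $v$, then for $1\leq i\leq s$ the only nonzero
Betti number in column $i$ is $\beta_{i,(i+1)v}=i\binom{s+1}{i+1}$. This applies,
with $s=g$ and $v=2$, when $P$ is ordinary and $d=g+1$.
\end{corollary}

\begin{proof}
The right side of \eqref{eq:exact} is
$\bigl(i\binom{s}{i+1}+i\binom{s}{i}\bigr)t^{(i+1)v}$. If $P$ is ordinary and
$d=g+1$, then $\Ap=\{0,g+2,\dots,2g+1\}$. Hence $h=gt^2$, and so $\fa^2=0$.
\end{proof}

\end{document}
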